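# Twisted forms of special Fano fourfolds of degree 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prime Fano fourfolds of degree 10 and index 2 over fields that are not algebraically closed. From a K3 surface $S$ of degree 10, we construct such a fourfold over $\mathbf C((s))((t))$. It is geometrically rational, yet its zero-cycles detect those of $S$ modulo 2. We deduce that, for every discriminant $d\ge 10$, the generic special fourfold of discriminant $d$ is not stably rational over its field of definition, even after generic points are adjoined. The construction also gives a 19-parameter family of stable birational types, and shows that the least odd degree of a closed point is unbounded. These last two results hold in dimensions 5 and 6 as well. Stable rationality over $\mathbf C$ remains undecided.

## 1. Introduction

The rationality problem for prime Fano fourfolds of degree 10 and index 2, now called Gushel–Mukai (GM) fourfolds, goes back to Roth. Over $\mathbf C$, all of them are unirational and some are rational.

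Debarre, Iliev, and Manivel ([DIM]) carried over to these fourfolds Hassett's theory of special cubics ([Ha]). They defined hypersurfaces in the period domain, indexed by a discriminant $d$, and described rational families with $d=10$. Debarre and Kuznetsov then showed that complex fourfolds with the same period are birationally isomorphic ([DK1], [DK2]). With the quantum methods of [KKPY], irrationality was proved for the very general fourfold in [BMP], and for very general members of infinitely many special families in [Fa]. These methods do not address stable rationality. To our knowledge, no smooth complex GM fourfold is known to be stably irrational.

This article falls short of producing one. It treats the problem over the function fields of the special families, and the obstruction it finds vanishes over the algebraic closure.

After recalling in §2 the description of GM varieties by Lagrangian subspaces, we associate in §3 with a K3 surface $S$ of degree 10 geometrically rational GM varieties $X^n_S$ of dimensions $n=4,5,6$, defined over fields of iterated Laurent series. The fourfold $X^4_S$ is obtained by moving inside a single fiber of the period map. In §4, we construct a homomorphism from the zero-cycles of $X^n_S$ to those of $S$ modulo 2. We prove in §5 that $X^n_S$ has rational points but is not stably rational, and that its stable birational type determines $S$ up to countably many choices (Theorems 5.1 and 5.2). By contrast, a Mukai variety of genus 7, 8, or 10 and dimension at least 4 is rational as soon as it has a point ([KP]).

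The main result is in §6: *for every $d\ge10$, the generic special fourfold of discriminant $d$ has no decomposition of the diagonal* (Theorem 6.2). This includes $d=10$, where the fourfold is geometrically rational. In §7, we show that there is no bound on the least odd degree of a closed point (Theorem 7.1). We end in §8 with some questions.

The specialization method is due to Voisin ([V1]) and Colliot-Thélène–Pirutka ([CP]). It was applied to generic complete intersections in [CL], and degenerations over non-closed fields are used in a similar spirit in [Ko] and [CT]. The proof in §7 follows Voisin's treatment of unbounded zero-cycles on Fano manifolds ([V2]). The new ingredient is Proposition 3.1, which produces the degeneration without changing the period. This is what allows all discriminants to be treated at once.

All fields contain $\mathbf C$.

## 2. GM varieties and Lagrangian subspaces

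### 2.1. Lagrangian subspaces

Let $V_5$ be a 5-dimensional vector space with a volume form, so that $\wedge^3V_5=(\wedge^2V_5)^\vee$, and set $G:=G(2,V_5)$. For a subspace $W\subset\wedge^2V_5$ and a quadratic form $Q$ on $W$, set
$$X(W,Q):=G\cap\mathbf P(W)\cap\{Q=0\}.$$

Let $V_6:=V_5\oplus\mathbf Cv_0$. We write $(x,\xi)$ for the element $v_0\wedge x+\xi$ of $\wedge^3V_6$, where $x\in\wedge^2V_5$ and $\xi\in\wedge^3V_5$. Every subspace of $\wedge^3V_6$ that is Lagrangian for the wedge product is uniquely of the form
$$A(W,Q):=\{(x,\xi)\mid x\in W,\ \xi|_W=Q(x,\cdot)\},$$
and its intersection with $\wedge^3V_5$ is $W^\perp$.

Let $\mathcal L$ be the variety of Lagrangians that contain no decomposable vector over the algebraic closure. It is stable under the duality $A\mapsto A^\perp$. We use the following facts.

- **(L1)** If $\dim W=9$, then $A(W,Q)\in\mathcal L$ if and only if $X(W,Q)$ is a smooth fourfold. If $\dim W=7$, then $A(W,Q)\in\mathcal L$ if and only if $G\cap\mathbf P(W)$ is a smooth threefold and $X(W,Q)$ is a smooth surface ([DK1], Theorems 3.6 and 3.16).
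- **(L2)** For $A\in\mathcal L$, the hyperplanes $V'_5\subset V_6$ with $A\cap\wedge^3V'_5\neq0$ form an integral sextic hypersurface. Its smooth locus is the set where this intersection has dimension 1 (O'Grady; see [DK1], Theorem B.2).
- **(L3)** If a smooth fourfold $X(W,Q)$ contains a $\sigma$-plane $\mathbf P(V_1\wedge V_4)$, then $A(W,Q)\cap(v\wedge\wedge^2V_6)$ has dimension 3 for some $v\in V_6$ ([DK2], Theorem 4.3).

### 2.2. The period map

Let $\mathcal B$ be the variety of pairs $(W,Q)$ with $\dim W=9$ and $X(W,Q)$ a smooth fourfold. Let $\wp:\mathcal B\to\mathcal D$ be the period map of [DIM]. The *special hypersurfaces* of $\mathcal D$ are the $\mathcal D_d$ for $4\mid d$, and the $\mathcal D'_d$ and $\mathcal D''_d$ for $d\equiv2\pmod 8$. They are irreducible, and the involution $r_{\mathcal D}$ of [DIM], §6.1, permutes those of each discriminant.

- **(P1)** One has $\wp(W,Q)=\wp_{\mathcal L}(A(W,Q))$, where $\wp_{\mathcal L}:\mathcal L\to\mathcal D$ induces an open embedding of the geometric quotient $\mathcal L/\mathrm{PGL}(V_6)$ ([DK2], Proposition 5.27; [O2]).
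- **(P2)** One has $\wp_{\mathcal L}(A^\perp)=r_{\mathcal D}(\wp_{\mathcal L}(A))$ ([O1]).

### 2.3. The quintic del Pezzo threefold

Up to $\mathrm{GL}(V_5)$, there is a unique $W_7$ such that $Z:=G\cap\mathbf P(W_7)$ is a smooth threefold. One may take $V_5=\mathrm{Sym}^4\mathbf C^2$ and $W_7=\mathrm{Sym}^6\mathbf C^2$ ([MU]). A maximal torus of $\mathrm{SL}_2$ has finitely many fixed points on $Z$, so $Z$ is cellular. Hence
$$\mathrm{CH}_1(Z)\to \mathrm{CH}_1(Z_F)\quad\text{is surjective for every field }F.\tag{1}$$

Set $N:=W_7^\perp\simeq\mathrm{Sym}^2\mathbf C^2$. Every non-zero element of $N$ has rank 4 as a skew form on $V_5$: the locus of smaller rank is closed and invariant, and it does not contain the highest weight line. Tangent hyperplanes to $G$ correspond to forms of rank 2. Therefore
$$N\text{ defines a smooth map from the punctured affine cone over }G\text{ to }N^\vee.\tag{2}$$

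For $\varphi\in V_5^\vee$, let $P_\varphi:\wedge^3V_5\to\wedge^2V_5$ be contraction by $\varphi$. It is symmetric, and $\langle\omega,P_\varphi\omega\rangle$ is a fixed non-zero multiple of $\varphi\wedge\omega\wedge\omega$. The equivariant map
$$V_5^\vee\to\mathrm{Sym}^2N^\vee,\qquad\varphi\mapsto P_\varphi|_N,\tag{3}$$
is non-zero, hence injective. Its image is a hyperplane, so it contains the squares of two independent elements $\xi_1,\xi_2$ of $N^\vee$. We complete them to a basis and let $(\omega_1,\omega_2,\omega_3)$ be the dual basis of $N$.

## 3. The varieties associated with a K3 surface

### 3.1. Construction

Fix $n\in\{4,5,6\}$ and set $r:=n-2$. For a field $F$, put
$$k_F:=F((s_2))\cdots((s_r)),\qquad K_F:=k_F((t)),$$
and
$$q(z):=z_1^2+s_2z_2^2+\dots+s_rz_r^2 .$$
We write $s$ for $s_2$ when $n=4$.

The threefold $Z$ is cut out by $r$ linear forms in a variety $M$ of dimension $n+1$, as follows. Here $CG$ is the cone over $G$, with extra coordinate $x_0$.

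| $n$ | $M$ | linear forms |
|---|---|---|
| 4 | $G\cap\{\omega_3=0\}$ | $\omega_1,\omega_2$ |
| 5 | $G$ | $\omega_1,\omega_2,\omega_3$ |
| 6 | $CG$ | $\omega_1,\omega_2,\omega_3,x_0$ |

Let $S=X(W_7,Q_0)$ be a smooth surface over a field $F_0$. It is a K3 surface of degree 10. Set $k:=k_{F_0}$. We define $X^n_S$ as the generic fiber, over $K_{F_0}$, of a hypersurface
$$\mathcal X:=\{q(z_1,\dots,z_r)+tQ=0\}\subset\mathcal M.\tag{4}$$
Here the linear section $\mathcal M$ of $G$ (or $CG$), the linear forms $z_i$, and the quadratic form $Q$ have coefficients in $F_0+tk[[t]]$. Modulo $t$, they reduce respectively to $M$, to the forms in the table, and to an extension of $Q_0$.

For $n=5,6$, we take these data constant. For $n=4$, we choose them as follows. Let $g_\varphi\in\mathrm{SL}(V_6)$ fix $v_0$ and send $v\in V_5$ to $v+\varphi(v)v_0$. Then $g_\varphi(x,\xi)=(x+P_\varphi\xi,\xi)$.

**Proposition 3.1.** *Let $A:=A(W_7,Q_0)$. There exists $\varphi\in V_5^\vee\otimes tk[[t]]$ such that $g_\varphi A=A(W,Q')$ with $\dim W=9$, and such that $X(W,Q')$ is the generic fiber of a hypersurface of the form (4).*

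*Proof.* Choose a splitting $\wedge^2V_5=W_7\oplus N^\vee$, and write $P_\varphi:W_7^\vee\oplus N\to W_7\oplus N^\vee$ as a block matrix $(P_{ij})$. The elements of $A$ are the $(x,Q_0x+\omega)$ with $x\in W_7$ and $\omega\in N$. For $\varphi$ divisible by $t$, set
$$Q_\varphi:=Q_0(1+P_{11}Q_0)^{-1},\qquad B:=P_{21}Q_\varphi,\qquad R:=P_{22}-P_{21}Q_\varphi P_{12}.$$
Both $Q_\varphi$ and $R$ are symmetric. Taking $x':=x+P_{11}Q_0x+P_{12}\omega$ as a new parameter, we find that $g_\varphi A$ consists of the elements
$$\bigl(x'+Bx'+R\omega,\ \ Q_\varphi x'-{}^t\!B\omega+\omega\bigr).$$
Thus $W=\{x'+Bx'+R\omega\}$, and the value of $Q'$ on such a vector is
$$Q_\varphi(x')+\langle\omega,R\omega\rangle.\tag{5}$$

By §2.3, some $\varphi_1\in V_5^\vee\otimes k$ is mapped by (3) to $\xi_1^2+s^{-1}\xi_2^2$, and some $\psi\in V_5^\vee$ satisfies $c:=\langle\omega_3,P_\psi\omega_3\rangle\neq0$. Take $\varphi=t(\varphi_1+u\psi)$. Then $R=t\bar R(t,u)$, with
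$$\bar R(0,u)=\xi_1^2+s^{-1}\xi_2^2+uP_\psi|_N,\qquad \det\bar R(0,u)=s^{-1}cu+O(u^2).$$
The implicit function theorem gives $u\in tk[[t]]$ with $\det\bar R=0$.

For this choice, $\bar R$ has rank 2, and so does its reduction modulo $t$. Its image $I$ is therefore a direct summand of $N^\vee\otimes k[[t]]$, and $\bar R\omega\mapsto\langle\omega,\bar R\omega\rangle$ is a unimodular quadratic form on $I$. Modulo $t$, it is $\omega_1^2+s\omega_2^2$ on $\langle\xi_1,\xi_2\rangle$. By Hensel's lemma, it equals $z_1^2+sz_2^2$ in coordinates $z_i$ that lift the $\omega_i$.

Now $W$ is spanned by the rank-9 direct summand $\{x'+Bx'+y\mid y\in I\}$, which reduces to $\omega_3^\perp$. By (5),
$$Q'=Q_\varphi(x')+t^{-1}q(z(y)).$$
Since $B\equiv0$ and $Q_\varphi\equiv Q_0$ modulo $t$, the equation $tQ'=0$ has the form (4). ∎

We let $X^4_S$ be this fourfold. It is smooth by (L1). Smoothness for $n=5,6$ is checked in §4.1.

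### 3.2. Geometric rationality

**Proposition 3.2.** *The varieties $X^n_S$ are geometrically rational.*

*Proof.* All smooth GM fivefolds and sixfolds are geometrically rational ([DK1], Proposition 4.2), so assume $n=4$. We work over an algebraic closure.

Set $V_4:=\ker\varphi$. The map $P_\varphi$ has kernel $\wedge^3V_4$ and image $\wedge^2V_4$, and the formula $\Pi(P_\varphi\xi,x):=\langle\xi,x\rangle$ defines the Plücker form on $\wedge^2V_4$. All vectors of $\wedge^3V_4$ are decomposable, whereas $A$ and $g_\varphi A$ lie in $\mathcal L$. So $P_\varphi$ is injective on $N$, and $W':=W\cap\wedge^2V_4$ has dimension 5.

For $\omega\in N$, the vector $(P_\varphi\omega,\omega)$ lies in $g_\varphi A$. Hence
$$Q'(P_\varphi\omega,x)=\langle\omega,x\rangle=\Pi(P_\varphi\omega,x)\qquad\text{for all }x\in W'.$$
The form $Q'-\Pi$ thus has rank at most 2 on $W'$, so it vanishes on some $\mathbf P^3\subset\mathbf P(W')$. The fourfold contains the $\tau$-quadric surface $\mathbf P^3\cap G(2,V_4)$.

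The data $(V_4,\mathbf P^3,W,Q')$ with $\mathbf P^3\subset\mathbf P(W\cap\wedge^2V_4)$ and $Q'$ proportional to $\Pi$ on $\mathbf P^3$ form an irreducible variety. The general fourfold in this family is rational ([DIM], §7.3). Since rationality specializes in smooth projective families ([KT]), every smooth geometric fiber is rational. ∎

## 4. Points and zero-cycles

In this section, $F$ is an extension of $F_0$ and $k:=k_F$. We write $X$ for $X^n_S\otimes K_F$ and consider (4) over $k[[t]]$. The fields $k$ and $K_F$ carry henselian valuations with residue field $F$ and value groups $\mathbf Z^{r-1}$ and $\mathbf Z^r$.

The coefficients of $q$ have distinct values modulo 2. This remains true in a finite extension with odd ramification index, so
$$q\text{ is isotropic over a finite extension }\kappa/k\ \Longrightarrow\ e(\kappa/k)\text{ is even.}\tag{6}$$

### 4.1. A regular model

The special fiber $\{q(z)=0\}$ of $\mathcal X$ avoids the vertex of $CG$ when $n=6$. By (2), it is smooth away from $Z$. Trivialize $\mathcal O(1)$ locally. At points of $Z$, the functions $t,z_1,\dots,z_r$ are part of a regular system of parameters on $\mathcal M$, and at points of $S$ one may add $Q$. Along $Z\smallsetminus S$, the scheme $\mathcal X$ is regular, with $t=-q(z)/Q$.

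Blow up $S$. The exceptional divisor $D$ is a smooth quadric bundle over $S$, so the blow-up is regular. In particular, $X$ is smooth. There are three kinds of charts.

- (a) $z=tz'$ and $Q=tQ'$, with equation $q(z')+Q'=0$. This chart is smooth over $k[[t]]$. Its special fiber is open in $D$, and is an $\mathbf A^r$-bundle over $S$.
- (b) $z=Qz'$ and $t=Qt'$, with equation $q(z')+t'=0$. Here $t=-Q\,q(z')$, the divisor $D$ is $\{Q=0\}$, and the strict transform of $Z$ is $\{z'=0\}$.
- (c) $z=z_iz'$, $t=z_it'$, and $Q=z_iQ'$, with $z'_i=1$ and equation $q(z')+t'Q'=0$.

Now blow up the strict transform of $Z$, which is isomorphic to $Z$. Let $\widetilde{\mathcal X}$ be the result and $\pi:E\to Z$ the exceptional divisor. Write again $D$ for the inverse image of $D$, and $p:D\to S$ for the projection. The charts show that $\widetilde{\mathcal X}$ is regular and that
$$\operatorname{div}(t)=D+2E+Y,\qquad D|_E=\pi^*S,\tag{7}$$
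where $(z_1:\dots:z_r)$ defines a morphism from $Y$ to the quadric $\{q=0\}\subset\mathbf P^{r-1}_k$.

### 4.2. Reduction of points

**Lemma 4.1.** *Let $L/K_F$ be an extension of odd degree, with residue field $F_L$. Every point of $X(L)$ reduces to a point of $S(F_L)$. Conversely, every point of $S(F)$ is the reduction of a point of $X(K_F)$.*

*Proof.* Let $\nu$ be the normalized $t$-adic valuation of $L$ and $\kappa$ its residue field. Both $\nu(t)$ and $[\kappa:k]$ are odd, so $q$ is anisotropic over $\kappa$ by (6). Take primitive homogeneous coordinates for the given point. Then
$$2\min_i\nu(z_i)=\nu(q(z))=\nu(t)+\nu(Q).$$
Hence all $\nu(z_i)$ are positive, and $\nu(Q)$ is odd or infinite. The point therefore reduces to a point of $S(\kappa)$, and then to a point of $S(F_L)$.

Conversely, a point of $S(F)\subset S(k)$ lifts to a $k$-point of the special fiber of chart (a), and Hensel's lemma applies. ∎

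### 4.3. Reduction of zero-cycles

In the rest of this section, $F_0=\mathbf C$.

**Proposition 4.2.** *There is a homomorphism*
$$\mathrm{sp}_F:\mathrm{CH}_0(X)/2\longrightarrow \mathrm{CH}_0(S_F)/2,$$
*compatible with extensions of $F$, which sends each $K_F$-point to its reduction.*

*Proof.* We use intersection theory over a discrete valuation ring ([Fu], Chapter 20). Let $\sigma:\mathrm{CH}_*(S_k)\to\mathrm{CH}_*(S_F)$ be the iterated specialization map, and similarly for $Z$. It sends the direct image of a $\kappa$-point to $e(\kappa/k)$ times the direct image of its reduction.

For a 1-cycle $\gamma$ on $\widetilde{\mathcal X}$, consider
$$\sigma\bigl(p_*(D\cdot\gamma)\bigr)\in\mathrm{CH}_0(S_F)/2 .$$
This respects rational equivalence. By the localization sequence, it descends to $\mathrm{CH}_0(X)$ once we show that it vanishes on each integral curve $C$ of the special fiber.

The form $q$ is isotropic over the residue field of any point of $Y$. By (6), the map $\sigma p_*$ therefore kills, modulo 2, every zero-cycle supported on $D\cap Y$. This settles the case $C\subset Y$.

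If $C\subset D$, then (7) gives $D\cdot C=-2E\cdot C-Y\cdot C$ in $\mathrm{CH}_0(C)$, and we conclude in the same way.

If $C\subset E$, then (7) and the projection formula give $p_*(D\cdot C)=i^*\pi_*C$, where $i:S\hookrightarrow Z$ is the inclusion. By (1), this class comes from a zero-cycle on the complex surface $S$. That cycle has even degree because $S$ is a quadric section of $Z$. It is thus divisible by 2, since the degree-zero part of $\mathrm{CH}_0(S)$ is divisible.

Finally, the closure of a $K_F$-point has intersection number 1 with $\operatorname{div}(t)$. It cannot meet $E$, which has multiplicity 2, or $Y$, which has no $k$-point. So it meets $D$ transversally at one $k$-point. All the operations used commute with extensions of $F$. ∎

The next lemma is a form of the rigidity argument of Suslin and Gabber.

**Lemma 4.3.** *Two points $P,P'\in X(K_F)$ with the same reduction in $S(F)$ have the same class in $\mathrm{CH}_0(X)/2$.*

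*Proof.* Let $(\mathcal O,\mathfrak m)$ be the rank-$r$ valuation ring of $K_F$. It contains $F+tk[[t]]$, so the data in (4) are defined over $\mathcal O$. We work in an affine chart of $\mathcal M$ containing the common reduction $x$.

By the proof of Lemma 4.1, the values of the $z_i$ at $P$ and $P'$ lie in $tk[[t]]$. We can therefore choose $c\in k^*$ such that, with $\tau:=t/c$, they lie in $\tau\mathfrak m$. Both $\tau$ and $\tau^2/t$ are in $\mathfrak m$.

Define $\mathcal U\subset\mathcal M\times\mathbf A^r$ by the equations
$$z_i=\tau w_i,\qquad Q+(\tau^2/t)\,q(w)=0 .$$
Its generic fiber is open in $X$, and its closed fiber is open in $S_F\times\mathbf A^r$. By the Jacobian criterion, $\mathcal U$ is smooth along that fiber. The points $P$ and $P'$ extend to sections, both passing through $(x,0)$.

Choose an étale map from a neighborhood of $(x,0)$ to $\mathbf A^n_{\mathcal O}$. Since $\mathcal O$ is a valuation ring, the images of the two sections lie on a line $\mathbf A^1_{\mathcal O}$. The inverse image of this line is a smooth relative curve containing both sections. Let $\mathcal C$ be a flat projective closure of it.

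The line bundle $\mathcal O_{\mathcal C}(P-P')$ is trivial on the closed fiber. By proper base change over the henselian ring $\mathcal O$, its class in $H^2_{\text{ét}}(\mathcal C,\mu_2)$ vanishes, so it is a square. We pull it back to the normalization of the generic fiber of $\mathcal C$ and push forward to $X$. ∎

## 5. Stable birational types

If a smooth projective variety is stably rational, or merely retract rational, it has a decomposition of the diagonal. Equivalently, the degree map on $\mathrm{CH}_0$ is bijective over every field extension ([CP], §1). In particular, any two points over any extension are then rationally equivalent.

**Theorem 5.1.** *Let $S\subset Z$ be a smooth complex quadric section and let $n\in\{4,5,6\}$. The geometrically rational GM variety $X^n_S$ has a rational point. For $F=\mathbf C(S)$, it has two $K_F$-points whose classes in $\mathrm{CH}_0/2$ differ. In particular, it is neither stably nor retract rational over $K_{\mathbf C}$.*

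*Proof.* The first assertion follows from Lemma 4.1. By the same lemma, we may lift the generic point $\delta\in S(F)$ to a $K_F$-point $P$, and a point $x\in S(\mathbf C)$ to a point $P_0$.

The group $\mathrm{Br}(S)[2]\simeq(\mathbf Z/2)^{22-\rho(S)}$ contains a non-zero element $\alpha$. Evaluation of $\alpha$ defines a homomorphism $\mathrm{CH}_0(S_F)/2\to\mathrm{Br}(F)$. It sends $x$ to 0, and $\delta$ to the image of $\alpha$ in $\mathrm{Br}(F)$, which is non-zero because $S$ is smooth. Hence $\mathrm{sp}_F(P-P_0)\neq0$. ∎

The fourfold $X^4_S$ has the same Lagrangian as a rational complex GM fourfold, obtained by taking for $\varphi$ a suitable complex linear form. So the birationality of fourfolds with the same Lagrangian ([DK1], §4) fails over non-closed fields, even stably and in the presence of rational points.

**Theorem 5.2.** *If $X^n_S$ and $X^n_{S'}$ are stably birational over $K_{\mathbf C}$, there is a dominant rational map $S\dashrightarrow S'$. For given $S$, this happens for only countably many isomorphism classes of surfaces $S'$.*

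*Proof.* Choose a smooth projective variety with birational morphisms to $X^n_S\times\mathbf P^m$ and to $X^n_{S'}\times\mathbf P^m$. It identifies the groups $\mathrm{CH}_0$ of $X^n_S$ and $X^n_{S'}$ over every extension of $K_{\mathbf C}$. By the Lang–Nishimura lemma, classes of rational points correspond to classes of rational points.

Composing with $\mathrm{sp}_F$ and with evaluation of the class $\alpha$ used above, we get homomorphisms
$$\theta_F:\mathrm{CH}_0(X^n_{S'}\otimes K_F)/2\to\mathrm{Br}(F),$$
compatible with extensions of $F$. For $F=\mathbf C(S)$, the proof of Theorem 5.1 gives a point $P'\in X^n_{S'}(K_F)$ with $\theta_F(P')\ne0$. Its reduction is a point $f\in S'(F)$, that is, a rational map $S\dashrightarrow S'$.

Suppose that $f$ is not dominant. Then it is defined over a subfield $F_1\subset F$ of transcendence degree at most 1, and it lifts to a point $P''\in X^n_{S'}(K_{F_1})$. By Lemma 4.3, $\theta_F(P')=\theta_F(P'')$. This class comes from $\mathrm{Br}(F_1)$, which is zero by Tsen's theorem, a contradiction.

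A dominant rational map between K3 surfaces induces an isomorphism of their rational transcendental Hodge structures. This leaves countably many possibilities for the period of $S'$, and the Torelli theorem gives the last assertion. ∎

## 6. Special fourfolds

### 6.1. K3 surfaces in each special hypersurface

**Lemma 6.1.** *Each special hypersurface of discriminant $d\ge10$ contains the period of a Lagrangian $A(W_7,Q_0)\in\mathcal L$.*

*Proof.* Suppose that a smooth fourfold with Lagrangian $A$ contains a $\sigma$-plane. By (L3), there is a $v$ such that $A^\perp\cap\wedge^3(v^\perp)$ has dimension 3. By (L1) and §2.3, $A^\perp$ is equivalent to some $A(W_7,Q_0)$. In view of (P2), it is enough to find a smooth fourfold containing a $\sigma$-plane in each special hypersurface.

We use the construction in the proof of [DIM], Theorem 8.1. Let $\Gamma$ be an even indefinite lattice of rank 2 with a primitive class $h$ of square 10. Assume that it has no class $c$ with $c^2=-2$ and $c\cdot h=0$, and none with $c^2=0$ and $1\le c\cdot h\le4$. The construction gives a K3 surface $S_1$ with Picard lattice $\Gamma$ and a smooth fourfold $X=X(W,Q)$ containing a $\sigma$-plane, together with:

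- a primitive lattice of Hodge classes $K=\langle u,v,w\rangle\subset H^4(X,\mathbf Z)$, where $u=\sigma_{1,1}$ and $v=\sigma_2-\sigma_{1,1}$, with Gram matrix $\left(\begin{smallmatrix}2&0&0\\0&2&1\\0&1&3\end{smallmatrix}\right)$;
- a Hodge isomorphism $K^\perp\simeq h^\perp\subset H^2(S_1,\mathbf Z)$ that changes the sign of the form.

Take $\Gamma=\left(\begin{smallmatrix}10&a\\a&-2e\end{smallmatrix}\right)$ in a basis $(h,g)$, with $a\in\{1,2,3\}$ and $e\ge1$. Its discriminant has absolute value $20e+a^2\geq21$. A forbidden class would span with $h$ a sublattice whose discriminant has absolute value at most 20, so there is none.

The Hodge classes in $(K^\perp)^\vee$ are generated by the class $y$ corresponding to $g-\frac a{10}h$, and $y^2=2e+\frac{a^2}{10}$. Since $H^4(X,\mathbf Z)$ is unimodular, there is a $c\in K^\vee$ such that $x:=y+c$ is integral. Then $(u,v,w,x)$ is a basis of the lattice of Hodge classes.

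The basis of $K^\vee$ dual to $(u,v,w)$ is
$$u^*=\tfrac12u,\qquad v^*=\tfrac15(3v-w),\qquad w^*=\tfrac15(2w-v).$$
Up to sign, the elements of $K^\vee/K\simeq\mathbf Z/10$ have squares $0,\frac25,\frac35,\frac12,\frac9{10},\frac1{10}$ modulo $\mathbf Z$. These are distinct, so the condition $x^2\in\mathbf Z$ determines $c$ modulo $K$, up to sign. Changing the sign of $y$ if necessary, we may take $c$ as in the table below.

In each row, $\langle u,v,b\rangle$ is a primitive lattice of Hodge classes, of discriminant $4b^2-2(b\cdot u)^2-2(b\cdot v)^2$.

| $a$ | $c$ | $b$ | $(b\cdot u,\ b\cdot v,\ b^2)$ | hypersurface |
|---|---|---|---|---|
| 1 | $u^*+w^*$ | $x$ | $(1,0,2e+1)$ | $\mathcal D'_{8e+2}$ |
| 2 | $-2w^*$ | $x+w$ | $(0,1,2e+1)$ | $\mathcal D''_{8e+2}$ |
| 3 | $u^*+v^*$ | $x$ | $(1,1,2e+2)$ | $\mathcal D_{8e+4}$ |
| 2 | $-2w^*$ | $x$ | $(0,0,2e+2)$ | $\mathcal D_{8e+8}$ |

As $e$ varies, all special hypersurfaces with $d\ge10$ occur. ∎

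### 6.2. The generic special fourfold

For an irreducible subvariety $B\subset\mathcal B$, let $X_B$ be the corresponding fourfold over $\mathbf C(B)$.

**Theorem 6.2.** *Let $\Delta$ be $\mathcal D$ or a special hypersurface of discriminant $d\ge10$. Let $B$ be either $\wp^{-1}(\Delta)$, or the fiber of $\wp$ over a very general point of $\Delta$. Then $B$ is irreducible, and $X_B$ has no decomposition of the diagonal. In particular, it is neither stably nor retract rational.*

*For every $m\ge0$, the same holds over any extension of odd degree of the function field of $X_B^m$.*

*Proof.* By (P1), the variety $T:=\wp_{\mathcal L}^{-1}(\Delta)$ is irreducible. By Lemma 6.1, it contains a complex point $A_0=A(W_7,Q_0)$. Let $S$ be the corresponding K3 surface, and set
$$U:=\{(A,g)\in T\times\mathrm{GL}(V_6)\mid\dim(gA\cap\wedge^3V_5)=1\}.$$
By (L2), the projection $U\to T$ is smooth with irreducible fibers. The map $(A,g)\mapsto gA$ sends $U$ onto $\wp^{-1}(\Delta)$. By (P1), it sends the fiber $U_A$ onto $\wp^{-1}(\wp_{\mathcal L}(A))$. This proves that $B$ is irreducible.

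Let $V\to U$ be the $(m+2)$-fold fiber power of the universal fourfold. Over $V$, the universal fourfold has tautological sections $x_1,\dots,x_{m+2}$. Let $\Omega$ be an algebraic closure of $\mathbf C(T)$.

*We claim that $x_1-x_2$ is non-zero in $\mathrm{CH}_0/2$ over the function field of $V_\Omega$.*

Otherwise, it already vanishes after a finite extension of $\mathbf C(T)$. Choose a proper surjective morphism $T'\to T$ realizing that extension, with $T'$ smooth. Then $V':=V\times_TT'$ is smooth and irreducible. Its local rings are regular, so specialization along a regular system of parameters ([Fu], §20.3) shows that $x_1-x_2$ vanishes in $\mathrm{CH}_0/2$ over the residue field of every point of $V'$. It then vanishes at every field-valued point.

Lift $A_0$ to a complex point $A'_0$ of $T'$. Let $\varphi$ be given by Proposition 3.1, and let $P,P_0\in X^4_S(K_F)$ be the points in the proof of Theorem 5.1. Then
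$$(A'_0,\ g_\varphi,\ P,\ P_0,\dots,P_0)$$
is a $K_F$-point of $V'$ at which $x_1-x_2$ is non-zero in $\mathrm{CH}_0/2$. This contradiction proves the claim.

For very general $A\in T$, an isomorphism of fields $\mathbf C\simeq\Omega$ identifies the fiber $V_A$, together with its family of fourfolds and its sections, with $V_\Omega$ ([Vi], Lemma 2.1). So in both cases of the theorem, $x_1-x_2$ is non-zero in $\mathrm{CH}_0/2$ over the function field of $X_B^{m+2}$. By a norm argument, it stays non-zero over every extension of odd degree. The theorem follows. ∎

**Remark 6.3.** The restriction to odd degree is necessary. The generic fourfold over $\mathcal D'_{10}$ contains exactly two $\tau$-quadric surfaces over the algebraic closure, and projection from the span of either one is birational ([DIM], §7.3). It therefore becomes rational over a quadratic extension.

## 7. Points of odd degree

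Let $F_0$ be the function field of the space of quadratic forms on $W_7$, and let $S$ be the generic quadric section of $Z$.

**Theorem 7.1.** *Let $n\in\{4,5,6\}$. For every odd integer $m\geq 1$, there is an extension $F$ of $F_0$ such that the geometrically rational GM variety $X^n_S\otimes K_F$ has a closed point of degree $m$ and none of smaller odd degree.*

*Proof.* Take $F:=F_0(\mathrm{Sym}^mS)$, so that $S_F$ has a point of degree $m$. By Lemma 4.1, applied over $F$ and over the residue field of that point, it is enough to show that every closed point of $S_F$ of odd degree $m'$ has $m'\ge m$. We follow the method of [V2], which rests on Mumford's argument ([Mu]).

We first describe $\mathrm{CH}_0(S_{F_0(S)})$. Let $\eta\in Z(L)$ be the generic point, where $L:=\mathbf C(Z)$. The field $F_0(S)$ is the function field of the $L$-vector space of quadratic forms vanishing at $\eta$. The pairs consisting of such a form and one of its zeros other than $\eta$ form a vector bundle over $Z_L\smallsetminus\{\eta\}$. By homotopy invariance, localization, and (1), the group $\mathrm{CH}_0(S_{F_0(S)})$ is generated by the generic point $\delta$ and by $i^*\mathrm{CH}_1(Z)$. The classes in $i^*\mathrm{CH}_1(Z)$ are defined over $F_0$ and have even degree.

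A closed point of degree $m'$ of $S_F$ gives an effective correspondence $\Gamma\subset S^m\times S$, of degree $m'$ over $S^m$ and invariant under the symmetric group. Let $\omega$ be a symplectic form on $S$. Since $S$ has no regular 1-forms, there is a $c\in F_0$ with
$$\Gamma^*\omega=c\sum_{j=1}^m\mathrm{pr}_j^*\omega .$$

Restrict the class of $\Gamma$ to the small diagonal of $S^m$. This gives $\Gamma_1\in\mathrm{CH}^2(S\times S)$, of degree $m'$ over the first factor, with $\Gamma_1^*\omega=mc\,\omega$. Over the generic point of that factor, write $\Gamma_1=a\delta+i^*\gamma$. Cycles that do not dominate the first factor act trivially on $\omega$, and so do constant zero-cycles. Hence $mc=a$. Since $a\equiv m'\pmod2$, we have $c\neq0$.

The form $\Gamma^*\omega$ therefore has rank $2m$. Étale locally near a general point, it is a sum of $m'$ pull-backs of $\omega$, each of rank at most 2. Thus $m'\ge m$. ∎

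## 8. Summary and open questions

For a complex K3 surface $S\subset Z$ and any field $F$, the results of §4 give a commutative diagram
$$\begin{array}{ccc}X^n_S(K_F)&\twoheadrightarrow&S(F)\\ \downarrow&&\downarrow\\ \mathrm{CH}_0(X^n_S\otimes K_F)/2&\xrightarrow{\ \mathrm{sp}_F\ }&\mathrm{CH}_0(S_F)/2,\end{array}$$
in which the left vertical map factors through $S(F)$. The Brauer group of $S$ thus obstructs the stable rationality of $X^n_S$. Since every special family with $d\geq10$ contains some $X^4_S$, the obstruction passes to its generic member.

**Question 8.1.** Is $\mathrm{sp}_F$ bijective? Does the stable birational type of $X^4_S$ determine $S$ up to isomorphism?

Theorem 6.2 shows that a stable rationality construction for the general complex GM fourfold would require a base change of even degree, which cannot be obtained by passing to a finite cover of the period domain alone. It does not exclude such a construction.

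**Question 8.2.** Does the very general complex GM fourfold have a decomposition of the diagonal?
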